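# A short proof of the representation theorem for expression tree categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** Janelidze characterized the categories of operadic expression trees and prefix–suffix matchings by nine axioms. We give a short, self-contained proof. It rests on three lemmas: a cancellation property of epimorphisms, the existence of a unique epimorphism from each nonterminal object onto a corolla, and the classification of the epimorphisms onto an object by their fibres. The proof also shows that half of the finiteness axiom is redundant. In a final section we prove directly that these categories, with a strict initial object adjoined, carry a noetherian form with exact join decomposition.

## 1. The theorem

### 1.1. Trees

A *signature* is a set $L$ of labels, each with an arity $n\ge 0$. The *trees* over $L$ are generated as follows: $1$ is a tree, and so is $\lambda(X_1,\dots,X_n)$ whenever $\lambda$ has arity $n$ and the $X_i$ are trees.

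The set $\operatorname{Pos}(X)$ of *positions* consists of the empty word $\varepsilon$ and the words $ia$ with $a\in\operatorname{Pos}(X_i)$. We write $X|_a$ for the subtree at $a$, and $X[B/a]$ for the result of replacing it by $B$. A position $a$ is a *hole* if $X|_a=1$. Otherwise it is a *vertex*, and it carries the root label of $X|_a$. A word *extends* each of its initial segments, itself included.

We say that $Y$ is a *prefix* of $X$, written $Y\sqsubseteq X$, if $X$ arises by substituting trees for the holes of $Y$. This partial order has two other equivalent descriptions:

- every vertex of $Y$ is a vertex of $X$ with the same label;
- either $Y=1$, or $X$ and $Y$ have the same root label and $Y_i\sqsubseteq X_i$ for all $i$.

Let $\lfloor w\rfloor_Y$ be the longest initial segment of the word $w$ that lies in $\operatorname{Pos}(Y)$. If $Y\sqsubseteq X$ and $a\in\operatorname{Pos}(X)$, then

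$$\lfloor a\rfloor_Y\text{ is }a\text{ or a hole of }Y,\qquad\text{and hence}\qquad Y|_{\lfloor a\rfloor_Y}\sqsubseteq X|_a. \tag{1}$$

The *expression tree category* $\mathcal C_L$ has the trees as objects. A morphism $X\to Y$ is a position $a$ of $Y$ with $Y|_a\sqsubseteq X$. We call $a$ its *address* and $Y|_a$ its *overlap*. The composite of $a:X\to Y$ and $b:Y\to Z$ is

$$b\circ a=b\,\lfloor a\rfloor_{Z|_b}=\lfloor ba\rfloor_Z. \tag{2}$$

This is a morphism by (1), and identities have address $\varepsilon$. Given also $c:Z\to W$, both triple composites equal $\lfloor cba\rfloor_W$, because $\operatorname{Pos}(W|_c)\subseteq\operatorname{Pos}(Z)$ and $\lfloor cb\rfloor_W$ is $cb$ or a hole.

A *pruning* is a morphism with address $\varepsilon$. An *inclusion* is a morphism $a:Y|_a\to Y$. Every morphism is uniquely a pruning followed by an inclusion. These pairs are the prefix–suffix matchings of [J], and (2) is their composition rule written in addresses.

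### 1.2. The axioms

We say *epi* for epimorphism and *embedding* for strong monomorphism. Thus an embedding is a monomorphism $m$ such that, whenever $mg=he$ with $e$ epi, $h$ factors through $m$. The axioms of [J] are the following.

- **A1.** There is a terminal object $1$. We write $q_X:X\to1$, and call a morphism $1\to X$ a *point* of $X$.
- **A2.** Every morphism is an epi followed by an embedding.
- **A3.** The pullback of an epi along an embedding exists and is an epi.
- **A4.** An embedding $u:A\to X$ and an epi $e:A\to B$ have a pushout $cu=ve$. In it $v$ is an embedding, and the square is also a pullback.
- **A5.** In that pushout, if the pullbacks of $e$ along all but at most one point are isomorphisms, then the same holds for $c$.
- **A6.** For every object $A$ and point $j:1\to B$, there is a terminal *filling of $j$ by $A$*. A filling is a triple $(C,d,u)$ in which $d:C\to B$ is an epi, $u:A\to C$ is an embedding, and $du=jq_A$ is a pullback square. A morphism $(C',d',u')\to(C,d,u)$ is a morphism $h:C'\to C$ with $dh=d'$ and $hu'=u$.
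- **A7.** Each object is (a) the codomain of finitely many embeddings, and (b) the domain of finitely many epis.
- **A8.** If $uu'=vv'$ is a square of embeddings, then one of $u,v$ factors through the other. (By monicity, the factor is a diagonal of the square.)
- **A9.** An epi whose pullbacks along all points are isomorphisms is an identity.

An embedding is *proper* if it is not an identity. A *corolla* is an object $\phi\ne1$ such that every proper embedding into $\phi$ is a point.

**Theorem A.**

1. *Let $\mathcal C$ be a small category satisfying A1–A9, except possibly A7(b). Let $L$ be its set of corollas, the arity of a corolla being its number of points. Then there is an isomorphism $\mathcal C\cong\mathcal C_L$ under which the epis are the prunings and the embeddings are the inclusions.*
2. *For every signature $L$, the category $\mathcal C_L$ satisfies all of A1–A9.*

In [J] the labels are introduced as the nonterminal objects with no outgoing epis except the identity and the terminal map. Arity there counts maximal proper embeddings. In $\mathcal C_L$, both descriptions single out the trees $\lambda(1,\dots,1)$ and give the same arities. So by part 1 our signature is the derived signature of [J].

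### 1.3. What was known and what is new

With A7(b) assumed, Theorem A is Janelidze's representation theorem [J, Theorem 1.37]. His is the only proof I know of. Its reconstruction half passes through twenty-five lemmas and theorems (§§1.3–1.9), most of which analyse the epis *out of* an object. It decomposes them into elementary collapses using A7(b), constructs simultaneous pushouts along components, and classifies epis by component restrictions and then by cuts. It then builds a faithful position functor and universal simultaneous fillings.

The proof here needs none of these constructions, because of two changes.

- We prove a cancellation property of epis (Lemma 1) directly from the axioms, using one pushout and no finiteness. The root of an object then comes from a short induction (Lemma 2). The corresponding facts in [J], Lemma 1.33 and Theorem 1.22, are deduced from the classification of epis.
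- We classify the epis *into* an object, by their fibres (Lemma 3). This one statement constructs the objects, constructs the prunings, and gives the uniqueness of both.

As a by-product, **A7(b) follows from the other axioms**.

The formal observations in §2 also occur in [J]. So does the idea of filling points one at a time, after using terminality to exclude unwanted fibres [J, Lemma 1.34 and Theorem 1.35]. No result of [J] is assumed.

Section 6, which is not needed for Theorem A, gives a direct proof of the noetherian form theorem [J, Theorem 3.7].

## 2. Formal preliminaries

In §§2–4, $\mathcal C$ satisfies the hypotheses of Theorem A(1). We use the following elementary facts, valid in any category.

- Embeddings are closed under composition and pullback, and include the split monomorphisms.
- If $vu$ is an embedding, so is $u$. An epic embedding is invertible.
- Epis are closed under composition and pushout. If $ed$ is an epi, so is $e$.

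**Rigidity.** By A9, every isomorphism is an identity. Hence pullbacks, pushouts and the factorizations in A2 are strictly unique. The set $S(X)$ of embeddings into $X$ is partially ordered, with $u\le v$ when $u$ factors through $v$. Its top element is $\mathrm{id}_X$.

**The terminal object.** Points are split monic, so they are embeddings, and the only epi out of $1$ is the identity. In a filling $(C,d,u)$ of $\mathrm{id}_1$ by $A$, the map $u$ is invertible. So A6 shows that every $q_A$ is an epi. Hence the only embedding into $1$ is the identity, and points are minimal in $S(X)$.

**Images and preimages.** Let $d:X\to Y$ be an epi. For $u\in S(X)$, let $d_*u\in S(Y)$ be the embedding part of $du$. For $v\in S(Y)$, write the pullback square of A3 as

$$d\,(d^*v)=v\,d_v,$$

where $d^*v\in S(X)$ and $d_v$ is an epi. Then

$$d_*d^*v=v,\qquad\qquad d_*u\le v\iff u\le d^*v. \tag{3}$$

The equality is read off the square, and both inequalities say that $du$ factors through $v$. Since $d_*\mathrm{id}=\mathrm{id}$, the equality shows that $d^*v$ is proper whenever $v$ is. Pasting pullbacks gives

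$$(ed)^*=d^*e^*,\qquad\qquad d^*(vw)=(d^*v)\,\bigl((d_v)^*w\bigr). \tag{4}$$

**Fibres.** The *fibre* of $d$ over a point $j$ is the domain of $d^*j$. It is *trivial* if it equals $1$, that is, if $d_j$ is invertible. By (4), the fibre of $d_v$ over $x$ is the fibre of $d$ over $vx$. So A9 gives

$$d_v\text{ is an identity}\iff d\text{ has trivial fibres over all points }\le v. \tag{5}$$

**Collapses.** Let $u:A\to X$ be an embedding with $A\ne1$. Its pushout with $q_A$ gives an epi $c:X\to X/u$, the *collapse* of $u$, and a point $p$ with $cu=pq_A$. By A4, $c^*p=u$. Since $1$ has only one point, A5 applies to $q_A$. The fibre of $c$ over $p$ is nontrivial, so all its other fibres are trivial.

## 3. Three lemmas

**Lemma 1 (cancellation).** *Let $d:X\to Y$ be an epi with $Y\neq1$. If $df$ is an epi, then so is $f$. In particular, $d_*$ sends proper embeddings to proper embeddings.*

*Proof.* Let $u$ be the embedding part of $f$. Then $du$ is an epi, and we must show that $u=\mathrm{id}$. By A4, form the pushout of $u$ and $du$:

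$$cu=v\,(du),\qquad c:X\to Z,\quad v:Y\to Z,\quad u=c^*v.$$

Its universal property gives $h:Z\to Y$ with $hc=d$ and $hv=\mathrm{id}$, so $h$ is an epi. It suffices to show that all fibres of $h$ are trivial. For then $h$ is an identity by A9, hence so is $v$, and hence so is $u=c^*v$.

Let $j$ be a point of $Y$. The embedding $u\circ(du)^*j$ lies below both $u$ and $d^*j$, so these two are comparable by A8. If $u\le d^*j$, then $\mathrm{id}_Y=d_*u\le j$, contrary to $Y\ne1$. Thus $d^*j\le u=c^*v$, and (3) and (4) give

$$h^*j=c_*c^*h^*j=c_*d^*j\le v.$$

Write $h^*j=vw$. The embedding $w=hvw=h\,(h^*j)$ factors through $j$, so $w=j$ by minimality. Therefore $h^*j=vj$ is a point, as required. ∎

Let $|X|$ be the number of elements of $S(X)$ that are not points. It is finite by A7(a).

**Lemma 2 (roots).** *For each $X\ne1$ there is exactly one pair consisting of a corolla $\phi$ and an epi $\rho_X:X\to\phi$.*

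*Proof.* We use induction on $|X|$. Suppose first that $X$ is a corolla. Then the identity is such an epi. If $\rho:X\to\phi$ is any such epi and $j$ is a point of $\phi$, then $\rho^*j$ is proper and hence a point. So $\rho=\mathrm{id}$ by A9.

Otherwise, choose a proper $u\in S(X)$ that is not a point, and let $c:X\to X/u$ be its collapse. Since $c^*p=u$ is proper, $X/u\ne1$. The map $c_*$ is surjective, sends points to points, and also sends $u$ to a point. Hence $|X/u|<|X|$.

Let $\rho$ be any epi from $X$ onto a corolla. By Lemma 1, $\rho_*u$ is proper, hence a point. So $\rho$ factors uniquely through $c$, by the pushout property. Composition with $c$ is therefore a bijection from the epis of $X/u$ onto corollas to the epis of $X$ onto corollas. By induction there is exactly one. ∎

**Lemma 3 (grafting).** *Let $B$ be an object and $(A_k)$ a family of objects indexed by the points $k$ of $B$. There is exactly one epi with codomain $B$ whose fibre over each $k$ is $A_k$.*

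*Proof.* We use induction, for all $B$ at once, on the finite number of $k$ with $A_k\ne1$. If there are none, the identity is the only solution, by A9. If $B=1$, the family is a single object $A$ and the only solution is $q_A$. So assume that $B\ne1$ and $A_j\ne1$, and let $(C,t,u)$ be the terminal filling of $j$ by $A_j$. Thus $u=t^*j$.

*Claim: $t^*k$ is a point for every $k\ne j$.*

Suppose that $w=t^*k$ is not a point. Let $c:C\to C/w$ be its collapse, with its point $p$. The pushout property gives an epi $s$ with $sc=t$ and $sp=k$. Put $v=s^*j$, so that $c^*v=u$. Since $sp\ne j$, we have $p\not\le v$. So $c_v$ is an identity by (5), that is, $cu=v$.

Hence $c$ is a morphism of fillings $(C,t,u)\to(C/w,s,v)$. A morphism out of a terminal object is split monic, so the epi $c$ is an identity. Then $w=c^*p=p$ is a point. This contradiction proves the claim.

Sorting the points $y$ of $C$ by the value of $ty$, we see that they are the points below $u$, together with one point $t^*k$ for each $k\ne j$. Prescribe the fibre $1$ at the former and the fibre $A_k$ at $t^*k$. This family has fewer nontrivial members. By induction, and by (4) and (5), there is exactly one epi $h$ with codomain $C$ such that

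$$h_u\text{ is an identity, and }th\text{ has fibre }A_k\text{ over each }k\ne j. \tag{6}$$

The fibre of $th$ over $j$ is the domain of $h_u$, which is $A_j$. So $th$ is a solution.

Let $d:X\to B$ be any solution. Then $(X,d,d^*j)$ is a filling, so there is $g:X\to C$ with $tg=d$ and $g\,(d^*j)=u$. By Lemma 1, $g$ is an epi. Since $g^*u=d^*j$, we get $u\,g_u=g\,(d^*j)=u$, so $g_u$ is an identity. Thus $g$ satisfies (6). Hence $g=h$ and $d=th$. ∎

## 4. Proof of Theorem A(1)

Number the points of each corolla as $p_1,\dots,p_n$, in any order.

**Objects.** For $X\ne1$, take $\rho_X:X\to\phi$ from Lemma 2 and put $\iota_i=\rho_X^*p_i:X_i\to X$. By Lemmas 2 and 3,

$$X\longmapsto(\phi;X_1,\dots,X_n)$$

is a bijection from the objects other than $1$ to the lists consisting of a corolla and one object for each of its points.

Each $\iota_i$ is proper. So composition with $\iota_i$ injects $S(X_i)$ into $S(X)\setminus\{\mathrm{id}_X\}$ and preserves domains, which gives $|X_i|<|X|$.

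Applying the inverse bijection recursively, with $1\mapsto1$, defines a map from trees over $L$ to objects. It is injective by induction on trees, and surjective by induction on $|X|$. From now on we identify objects with trees.

**Embeddings.** For $a\in\operatorname{Pos}(X)$, define $m_a:X|_a\to X$ by $m_\varepsilon=\mathrm{id}$ and $m_{ia}=\iota_im_a$. Then $m_{ab}=m_am_b$.

If $u\in S(X)$ is proper, then $X\ne1$, and $(\rho_X)_*u$ is a point by Lemma 1. So, by (3), $u$ factors through exactly one $\iota_i$, and the factor is a unique element of $S(X_i)$. The identity factors through no $\iota_i$. By induction, $a\mapsto m_a$ is a bijection $\operatorname{Pos}(X)\to S(X)$. Holes correspond to points, and

$$m_a\le m_b\iff a\text{ extends }b. \tag{7}$$

**Epis.** We claim that every epi $d:X\to Y$ satisfies

$$Y\sqsubseteq X\qquad\text{and}\qquad d^*m_b=m_b\quad\text{for all }b\in\operatorname{Pos}(Y). \tag{8}$$

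This is clear for $Y=1$. Otherwise $X\ne1$, and $\rho_Yd=\rho_X$ by Lemma 2. So $X$ and $Y$ have the same root label, and $d^*\iota_i=\iota_i$. Now (8) follows from (4) by induction on $Y$, applied to the epis $d_{\iota_i}:X_i\to Y_i$.

By (8), the fibre of $d$ over a hole $b$ is $X|_b$. So Lemma 3 shows that there is at most one epi $X\to Y$.

Conversely, let $Y\sqsubseteq X$. Lemma 3 gives an epi $X'\to Y$ with fibre $X|_b$ over each hole $b$. By (8), $X'$ is obtained from $Y$ by the same substitutions as $X$, so $X'=X$. Thus an epi $X\to Y$ exists exactly when $Y\sqsubseteq X$, and it is then unique.

**Morphisms and composition.** By A2 and rigidity, each morphism $X\to Y$ is uniquely of the form $m_ad$ with $d:X\to Y|_a$ an epi. Hence $m_ad\mapsto a$ is a bijection $\mathcal C(X,Y)\to\mathcal C_L(X,Y)$. It preserves identities, and it matches epis with prunings and embeddings with inclusions.

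Consider a second morphism $m_be:Y\to Z$, where $e:Y\to T=Z|_b$ is an epi. For $x\in\operatorname{Pos}(T)$, formulas (3), (8) and (7) give

$$e_*m_a\le m_x\iff m_a\le m_x\iff a\text{ extends }x\iff \lfloor a\rfloor_T\text{ extends }x.$$

So $e_*m_a=m_{\lfloor a\rfloor_T}$. The embedding part of $(m_be)(m_ad)$ is therefore $m_b\,m_{\lfloor a\rfloor_T}=m_{b\lfloor a\rfloor_T}$. This is the composition law (2), so $\mathcal C\cong\mathcal C_L$. ∎

## 5. Proof of Theorem A(2)

Two facts are immediate from (2).

- **(T1)** A morphism into $Y$ factors through the inclusion at $b$ if and only if its address extends $b$. The factor is unique.
- **(T2)** A morphism out of $X$ factors through a pruning $X\to Y$ if and only if its overlap is a prefix of $Y$. The factor has the same address, and so is unique.

In particular, inclusions are monic and prunings are epic.

*Every epi is a pruning.* Let $f$ have address $ia$ in $Y=\lambda(Y_1,\dots,Y_n)$. There are two distinct morphisms $Y\to\lambda(1,\dots,1)$ with addresses $\varepsilon$ and $i$. Their composites with $f$ both have address $i$, so $f$ is not epic. It follows, by antisymmetry of $\sqsubseteq$, that every isomorphism is an identity.

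*The embeddings are the inclusions.* Suppose $mg=he$, with $m$ an inclusion and $e$ a pruning. Then $h$ has the same address as $mg$, so it factors through $m$ by (T1). Thus $m$ is an embedding. Conversely, the pruning part of an embedding is an epic embedding, hence an identity.

**A1, A2, A7, A8.** The tree $1$ is terminal, and every morphism is a pruning followed by an inclusion. A tree has finitely many positions and prefixes. Two initial segments of a word are comparable, which gives A8 by (T1).

**A3, A9.** Let $d:X\to Y$ be a pruning and $b\in\operatorname{Pos}(Y)$. The pruning $X|_b\to Y|_b$ and the two inclusions at $b$ form a commutative square with $d$. If the address $\lfloor x\rfloor_Y$ of $df$ extends $b$, then so does the address $x$ of $f$. By (T1), the square is a pullback, which proves A3. In particular, the fibre of $d$ over a hole $b$ is $X|_b$. If all fibres are $1$, then $X=Y$, which proves A9.

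**A4, A5.** Let $u:X|_a\to X$ be an inclusion and $e:X|_a\to B$ a pruning. Put $Y=X[B/a]$, with pruning $c:X\to Y$ and inclusion $v:B\to Y$ at $a$. We have just seen that $cu=ve$ is a pullback.

Suppose $fu=ge$, and let $T\sqsubseteq X$ be the overlap of $f$. A vertex of $T$ that does not extend $a$ is a vertex of $Y$ with the same label. If some vertex of $T$ extends $a$, then $fu$ has overlap $T|_a$, and $T|_a\sqsubseteq B$ by (T2). Hence $T\sqsubseteq Y$.

By (T2), $f=hc$ for a unique $h$, and cancelling $e$ gives $hv=g$. This proves A4. The fibres of $c$ are those of $e$ together with trivial ones, which proves A5.

**A6.** By the description of pullbacks, a filling of a hole $j$ of $B$ by $A$ is just a tree $C$ with $B\sqsubseteq C$ and $C|_j=A$. The tree $C_0=B[A/j]$ is one such tree, and it is a prefix of every other. The pruning $C\to C_0$ is a morphism of fillings.

The address $x$ of any morphism of fillings $C\to C_0$ satisfies $\lfloor x\rfloor_B=\varepsilon$ and $\lfloor xj\rfloor_{C_0}=j$. If $B\ne1$, the first equation and (1) give $x=\varepsilon$. If $B=1$, then $j=\varepsilon$ and the second equation gives $x=\varepsilon$. So $C_0$ is terminal. ∎

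This completes the proof of Theorem A.

## 6. The noetherian form

Janelidze deduces his noetherian form theorem from the general characterizations in [JvN, Theorems 100, 159 and 163]. We instead reduce it to elementary facts about equivalence relations. The idea of using a partition with a marked class is modelled on the noetherian form of sets studied in [JvN].

Adjoin to $\mathcal C_L$ a strict initial object $0$. Count $\mathrm{id}_0$ as a pruning, and every morphism out of $0$ as an inclusion.

A *cluster* over a tree $X$ is a pruning $q:X\to Q$ with at most one marked point of $Q$. The object $0$ has one cluster, the unmarked $\mathrm{id}_0$. Let $f:X\to Y$, and let $R,R'$ be clusters over $X,Y$ with prunings $q,q'$. Write $R\le_fR'$ if $q'f=hq$ for some $h$ that sends the marked point, if there is one, to a marked point. The clusters over $X$ are ordered by $\le_{\mathrm{id}}$.

**Theorem B** ([J, Theorem 3.7]). *The clusters constitute a noetherian form with exact join decomposition. Explicitly:*

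1. *The clusters over each object form a bounded lattice. There are functorial maps $f_*,f^*$ with $f_*R\le R'\iff R\le_fR'\iff R\le f^*R'$.*
2. *Put $\operatorname{Ker}f=f^*\bot$ and $\operatorname{Im}f=f_*\top$. Then $f^*f_*R=R\vee\operatorname{Ker}f$ and $f_*f^*R'=R'\wedge\operatorname{Im}f$.*
3. *Kernels are closed under binary joins, and images under binary meets.*
4. *Each $R$ contains a largest kernel $n(R)$ and a largest image $c(R)$. They satisfy $R=n(R)\vee c(R)$, $\ f^*n(R')=n(f^*R')$ and $f_*n(\top)=n(\operatorname{Im}f)$.*
5. *Each $f$ is a universal quotient of $\operatorname{Ker}f$ followed by a universal embedding of $\operatorname{Im}f$. The universal quotients are exactly the prunings, and the universal embeddings are exactly the inclusions.*

Here a *universal quotient* of $R$ is a morphism $q$ with $R\le\operatorname{Ker}q$ through which every $g$ with $R\le\operatorname{Ker}g$ factors uniquely. A *universal embedding* is defined dually, using the condition $\operatorname{Im}g\le R$.

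*Proof.* **Underlying sets.** For a tree $X$, let $X^\circ$ consist of its positions, an extra word $a0$ for each vertex $a$, and a base point $*$. Put $0^\circ=\{*\}$. A morphism $f:X\to Y$ with address $a$ sends a word $x$ to the longest initial segment of $ax$ in $Y^\circ$. Every morphism sends $*$, and only $*$, to $*$. This action is functorial: that is associativity of (2) for the signature in which every label has an extra input $0$.

The *cone* $K_a$ of a position $a$ is the set of words in $X^\circ$ extending $a$. Two cones are nested or disjoint. An inclusion of trees maps the words of its domain bijectively onto a cone. A pruning $X\to Q$ sends $K_b$ to $b$ for each hole $b$ of $Q$, and fixes everything else.

Write $\ker f$ for the relation $f(x)=f(y)$. A vertex $a$ of $X$ is a vertex of the overlap of $f$ exactly when $f(a)\ne f(a0)$. So for a pruning $q$, (T2) gives

$$f\text{ factors through }q\iff\ker q\subseteq\ker f. \tag{9}$$

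**Clusters as equivalence relations.** A *block* is a cone, with or without $*$ added. Call an equivalence relation on $X^\circ$ *admissible* if each class is a block or a singleton. A family of blocks, at most one of which contains $*$, generates an admissible relation, since cones are nested or disjoint.

To a cluster, associate $\ker q$, with $*$ added to the class $K_b$ if the hole $b$ is marked. This is a bijection onto the admissible relations. Its inverse prunes at each $b$ for which $K_b$ or $K_b\cup\{*\}$ is a class, and marks $b$ in the second case.

Under this bijection, $R\le_fR'$ says that $f$ sends $R$-related pairs to $R'$-related pairs. Indeed, on pairs of words the latter condition reads $\ker q\subseteq\ker(q'f)$, which by (9) is the existence of $h$. On the pair $(b,*)$ it says that $h$ preserves the mark.

**(1)** Two blocks meet in a block, in $\{*\}$, or not at all. So the finitely many admissible relations are closed under intersection. They include equality and the total relation, and therefore form a bounded lattice.

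Let $f^*R'$ be the preimage relation, and let $f_*R$ be the equivalence relation generated by the image of $R$. Under an inclusion or a pruning, and hence under any $f$, the image of a block is a block. Likewise, the preimage of a block or singleton is a block, a singleton or empty. So $f_*R$ and $f^*R'$ are admissible. The adjunction and functoriality are those of equivalence relations on sets.

**(2)** We have $\operatorname{Ker}f=\ker f$. A chain of images of $R$-related pairs lifts to a chain that alternates between $R$ and $\ker f$. So $f^*f_*R$ is generated by $R\cup\ker f$. Being admissible, it is their join. Both $f_*f^*R'$ and $R'\cap f_*\top$ agree with $R'$ on $f(X^\circ)$ and have singleton classes elsewhere.

**(3)** The kernels are the admissible relations in which $\{*\}$ is a class, that is, those generated by cones. The images are the admissible relations in which every class not containing $*$ is a singleton. Both closure properties follow.

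**(4)** By these descriptions, $n(R)$ is obtained by separating $*$ from its class. Similarly, $c(R)$ is obtained by keeping the class of $*$ and splitting the others into singletons. Together they generate $R$. The map $f^*$ commutes with $n$ because only $*$ is sent to $*$. Both $f_*n(\top)$ and $n(\operatorname{Im}f)$ identify the elements of $f(X^\circ)\setminus\{*\}$ and nothing else.

**(5)** By (9), a pruning $q$ is a universal quotient of $\operatorname{Ker}q$. For an inclusion $m$, the inequality $\operatorname{Im}g\le\operatorname{Im}m$ says that the range of $g$ lies in that of $m$. By (T1), and trivially when either domain is $0$, this says that $g$ factors through $m$. So $m$ is a universal embedding of $\operatorname{Im}m$.

Write $f=mq$, with $q$ a pruning and $m$ an inclusion. Since $m$ acts injectively and $q$ surjectively, $\operatorname{Ker}f=\operatorname{Ker}q$ and $\operatorname{Im}f=\operatorname{Im}m$. This is the required factorization.

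Finally, if $f$ is a universal quotient of some cluster, it is also a universal quotient of $\operatorname{Ker}f$. So it differs from $q$ by an isomorphism, and hence equals $q$. Dually, if $f$ is a universal embedding, it equals $m$. ∎
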